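# Collision-induced diffusion of a localized Bose gas: from Hamiltonian dynamics to the shape of the cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a cloud of bosons whose single-particle states are all localized, so that it can expand only through collisions. The medium is modeled by a lattice of localization cells with static Gaussian overlap integrals. We prove that, for many modes per cell and weak coupling, the Hamiltonian dynamics of the classical field follows the Boltzmann equation over any number of collision times. For distributions symmetric about the band center we then find the long-time behavior of this equation, without assuming local equilibrium. Every finite cloud approaches a Barenblatt profile, and its mean squared radius grows as $t^{1/(d+1)}$ with an explicit prefactor. With the full bosonic collision integral, the diffusion coefficient is proportional to $n(1+n)$ and the final law is $t^{2/(d+2)}$.

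## I. Introduction

A cloud of noninteracting particles released into a localizing random potential stops after about one localization length. Interactions change this. Simulations of nonlinear disordered lattices [2, 3] and experiments with cold atoms [4] find that the cloud keeps growing subdiffusively.

Schwiete and Finkel'stein [1] attributed this growth to collisions, which move particles between localized states. From the Boltzmann equation they estimated a diffusion coefficient proportional to the square of the density. This gives a porous medium equation (PME) and $\langle r^2\rangle\sim t^{1/(d+1)}$. They noted that the estimate fails once the occupation numbers fall to unity. Basko [5] later obtained the PME, including its coefficient, for a weakly disordered chain at high temperature. Nazarenko, Soffer, and Tran [6] obtained it from wave turbulence theory. These derivations assume a random-phase closure and a gradient expansion. The latter is especially delicate for expansion into vacuum, because the collision rate vanishes at the edge of the cloud.

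The rigorous results known to us do not give a spreading law. The kinetic equation has been derived for the clean nonlinear Schrödinger equation [7], and for a single random matrix at times short of the kinetic time [8]. For disordered chains the theorems restrict spreading [9, 10]. In particular, in a chain with one mode per site the peak of a wave packet eventually decays more slowly than any power [10]. The natural place for a power law is therefore the limit of many modes per localization volume.

In this work we prove the law in that limit, in $d=1,2,3$, together with its prefactor and the shape of the cloud. We also determine what replaces it at small occupation numbers. The proofs concern a model with Gaussian overlap integrals and distributions symmetric about the band center. The classical case starts from Hamilton's equations. The quantum case starts, as in Ref. [1], from the Boltzmann equation.

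Section II defines the model and states the results. In Sec. III we derive the Boltzmann equation, and in Sec. IV we bound its deviation from nonlinear diffusion. Section V treats long times, and Sec. VI concludes. The Appendix proves the inequality that controls equilibration within a cell.

## II. Boltzmann equation for localized modes

### A. Model

We divide space into localization cells, as in Ref. [11], and take the overlap integrals to be random, as in Kraichnan's model [12]. The cells are labeled by $x\in\mathbb Z^d$, with $d\le3$ and $|x_i|\le M$. Each contains $M$ modes $\alpha$ with amplitudes $a_\alpha$.

The energies $\varepsilon_\alpha$ are independent, with probability density $\nu$ supported on $I=[-1,1]$. We assume that $\nu$ is even, of bounded variation, and bounded away from zero on $I$. The dynamics is $i\dot a_\alpha=\partial\mathcal H/\partial\bar a_\alpha$, where

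$$\mathcal H=\sum_\alpha\varepsilon_\alpha|a_\alpha|^2+\frac{gM}{2}\sum_{x,y}U_{x-y}\,n^M_xn^M_y+\frac g2\sum V_{1234}\,\bar a_1\bar a_2a_3a_4 .\tag{1}$$

Here $n_x^M=M^{-1}\sum_{\alpha\in x}|a_\alpha|^2$, and a numeral $i$ abbreviates the mode $\alpha_i$. This is the Gross-Pitaevskii Hamiltonian in the basis of localized modes, with the overlaps split into a mean and a fluctuating part. The Hartree kernel $U$ is real, even, and of finite range. The fluctuations are static centered Gaussian variables with $\bar V_{1234}=V_{3412}$ and

$$\mathbb E\,V_{1234}\bar V_{1'2'3'4'}=\frac{w(x_1,x_2,x_3,x_4)}{M^3}(\delta_{11'}\delta_{22'}+\delta_{12'}\delta_{21'})(\delta_{33'}\delta_{44'}+\delta_{34'}\delta_{43'}).\tag{2}$$

The function $w\ge0$ has finite range and is invariant under permutations, translations, and the symmetries of the lattice. We require $w(x,x,x,y)>0$ for $|x-y|\le1$. For $g=0$ there is no transport.

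The initial amplitudes are independent circular Gaussian variables with variances $f^0_x(\varepsilon_\alpha)$. The function $f^0$ is Lipschitz and even in $\varepsilon$, and vanishes outside finitely many cells. Evenness holds, for example, when all modes in a region are equally populated on average.

For a distribution $f_x(\varepsilon)$ we write

$$\|f_x\|=\int\nu|f_x|\,d\varepsilon,\qquad n_x=\|f_x\|,\qquad N=\sum_xn_x>0,\qquad \langle r^2\rangle=\frac1N\sum_x x^2n_x .$$

### B. Collision integral

Let $f_i=f_{x_i}(\varepsilon_i)$ and $\nu_i=\nu(\varepsilon_i)$. In the time $\tau=g^2t$, the Boltzmann equation on $\mathbb Z^d$ is $\partial_\tau f=Q[f]$, with

$$Q[f]_1=4\pi\sum_{x_2,x_3,x_4}w\int d\varepsilon_2d\varepsilon_3d\varepsilon_4\,\nu_2\nu_3\nu_4\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,\mathcal F,\tag{3}$$

$$\mathcal F=(f_1+f_2)f_3f_4-f_1f_2(f_3+f_4)+h(f_3f_4-f_1f_2).$$

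The classical field has $h=0$ and the Bose gas has $h=1$. We allow any $h\ge0$.

Equation (3) preserves evenness. For even $f$ we may reverse the signs of $\varepsilon_3$ and $\varepsilon_4$. Quartets are then summed and integrated with the fully symmetric measure

$$d\mu=4\pi w\,\delta(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4)\prod_{i=1}^4\nu_i\,d\varepsilon_i .$$

Relabeling the legs 2, 3, 4 replaces $\mathcal F$ by $(f_2-f_1)\kappa$, where $\kappa=f_3f_4+h(f_3+f_4)/2$. For any observable $\psi_x(\varepsilon)$ this gives

$$\frac d{d\tau}\sum_x\int\nu\psi f\,d\varepsilon=-\frac12\int(\psi_1-\psi_2)(f_1-f_2)\,\kappa\,d\mu .\tag{4}$$

The equation thus describes hopping with symmetric nonnegative rates. It follows that $0\le f\le f_*=\max f^0$, as one sees by first solving with $|f|$ inside $\kappa$. The solution given by Picard iteration is therefore global. Since the rates are bounded, it decays faster than any exponential in $x$ at each time.

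The solution also stays Lipschitz in $\varepsilon$. Indeed, $Q$ is built from convolutions of $\nu$ and $\nu f$, and a derivative can be placed on a single factor. The growth rate of the Lipschitz constant is then at most linear in that constant.

### C. Expansion laws

Define

$$W_{xy}=\sum_{z,z'}w(x,y,z,z'),\qquad \gamma=4\pi(\nu*\nu*\nu*\nu)(0),\qquad D_0=\frac{\gamma}{2d}\sum_yW_{0y}\,y^2 .$$

For a flat density of states, $\gamma=4\pi/3$. We set $(m,D)=(2,D_0)$ if $h=0$, and $(m,D)=(1,hD_0)$ if $h>0$. With $\beta=1/(dm+2)$, the Barenblatt solution of $\partial_\tau n=D\nabla\cdot(n^m\nabla n)$ is

$$B(\tau,x)=\frac{N}{\Omega r_0^d}\Big(1-\frac{x^2}{r_0^2}\Big)_+^{1/m},\qquad r_0=\Big[\frac{2}{m\beta}\Big(\frac N\Omega\Big)^mD\tau\Big]^\beta,$$

where $\Omega=\int_{|\xi|<1}(1-\xi^2)^{1/m}d\xi$. We prove three statements.

**(A) Kinetic limit.** Let $f$ solve Eq. (3) with $h=0$. Let $\chi_x(\varepsilon)$ be continuous in $\varepsilon$ and of at most polynomial growth in $x$. For every $\tau$,

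$$\lim_{g\to0}\lim_{M\to\infty}\frac1M\sum_\alpha\chi_{x_\alpha}(\varepsilon_\alpha)\,|a_\alpha(\tau/g^2)|^2=\sum_x\int\nu\chi_xf_x(\tau)\,d\varepsilon .\tag{5}$$

The inner limit holds in probability.

**(B) Long times.** For every $h\ge0$, as $\tau\to\infty$,

$$\sum_x\|f_x(\tau)-B(\tau,x)\|\to0,\qquad \frac{\langle r^2\rangle}{r_0^2}\to\frac{d}{d+2+2/m}.\tag{6}$$

**(C) Crossover.** Let $f^0_x(\varepsilon)=\phi(x/L,\varepsilon)$, where $\phi\ge0$ is continuous, compactly supported, and even in $\varepsilon$. As $L\to\infty$, the density $n_{\lfloor L\xi\rfloor}(L^2\theta)$ converges in $L^1((0,\theta_1)\times\mathbb R^d)$, for each $\theta_1$, to the solution of

$$\partial_\theta n=D_0\nabla\cdot[\,n(n+h)\nabla n\,],\qquad n(0,\xi)=\int\nu\phi\,d\varepsilon .\tag{7}$$

The asymptotic values of $\langle r^2\rangle$ in a stripe and in a plane are:

| | $d=1$ | $d=2$ |
|---|---|---|
| classical field | $\frac N\pi(D_0\tau)^{1/2}$ | $\frac65\,(N^2D_0\tau/2\pi^2)^{1/3}$ |
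| Bose gas | $\frac15\,(9ND_0\tau/2)^{2/3}$ | $\frac43\,(ND_0\tau/\pi)^{1/2}$ |

By (A), the first row holds for the Hamiltonian (1) in the successive limits $M\to\infty$, $g\to0$, $\tau\to\infty$. The Hartree kernel drops out.

Below, $C$ and $c$ are positive constants whose values may change from line to line.

## III. Kinetic limit

### A. Large number of modes

Let $0<g\le1$. For fixed times and continuous $\chi$, we claim that, in probability,

$$\frac1M\sum_{\alpha\in x}\chi(\varepsilon_\alpha)a_\alpha(t)\bar a_\alpha(s)\to\int\nu\chi k_x\,d\varepsilon,\qquad \frac1M\sum_{\alpha\in x}\chi(\varepsilon_\alpha)\frac{\partial a_\alpha(t)}{\partial a_\alpha(s)}\to\int\nu\chi r_x\,d\varepsilon .\tag{8}$$

For $t\ge s$ the correlation function $k_x(t,s;\varepsilon)$ and the response $r_x(t,s;\varepsilon)$ obey

$$\begin{aligned}(\partial_t+i\varepsilon+i\vartheta_x)\,r_x(t,s)&=-\int_s^t\Gamma_x(t,u)r_x(u,s)\,du,\\ (\partial_t+i\varepsilon+i\vartheta_x)\,k_x(t,s)&=-\int_0^t\Gamma_x(t,u)k_x(u,s)\,du+\int_0^s\Sigma_x(t,u)\bar r_x(s,u)\,du,\end{aligned}\tag{9}$$

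with $r(s,s)=1$, $k(0,0)=f^0$, and $k(s,t)=\bar k(t,s)$. Writing $K_x=\int\nu k_x\,d\varepsilon$ and $R_x=\int\nu r_x\,d\varepsilon$, the potential is $\vartheta_x=g\sum_yU_{x-y}K_y(t,t)$ and the kernels are

$$\Gamma_{x_1}=2g^2\sum w\,(2\bar K_{x_2}R_{x_3}K_{x_4}-\bar R_{x_2}K_{x_3}K_{x_4}),\qquad \Sigma_{x_1}=2g^2\sum w\,\bar K_{x_2}K_{x_3}K_{x_4}.\tag{10}$$

Closed equations of this kind go back to Kraichnan [12]; see Ref. [13] for a recent treatment and Ref. [14] for a rigorous analog in spin glasses. We need them at all times, so we combine the usual diagram count [15] with analytic continuation in $g$.

*Analyticity.* Contract $V$ with four unit vectors supported in four given cells. The result is Gaussian with variance at most $CM^{-3}$, so it exceeds $A/M$ with probability at most $4e^{-cA^2M}$. The unit sphere of a cell has a $1/8$-net of at most $17^{2M}$ points, and there are $O(M^d)$ coupled quartets of cells. For large fixed $A$, a union bound shows that all these contractions are at most $2A/M$, with probability tending to one. We restrict attention to this event, and to initial data with $\sum_xn^M_x\le2N$.

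The equation for $a/\sqrt M$ then has a cubic nonlinearity that is bounded in $\ell^2$ uniformly in $M$. For real $g$ the norm is conserved. Now treat $\bar a$ as an independent variable and let $g$ be complex. By Gronwall's inequality, the solution and its Jacobian stay bounded up to any given time, for $g$ in an $M$-independent neighborhood of $[-1,1]$. The left sides of Eq. (8) are therefore holomorphic and uniformly bounded there. For real $g$ the same multilinear bound gives

$$\sum_xe^{|x|}n^M_x(t)\le Ce^{Ct}.\tag{11}$$

*Taylor coefficients.* Iterating the equation of motion gives, at each order in $g$, finitely many trees. Every vertex has one outgoing leg, which points toward a root. We apply Wick's theorem to $V$ and to the initial amplitudes.

A contracted pair of $V$ vertices carries four index strands and a factor $M^{-3}$. A Hartree vertex carries two strands and a factor $M^{-1}$. The indices run along closed loops, one of which is closed by the observable. Each loop gives a factor $M$ times an empirical average over the energies of a cell, and this average converges to an integral against $\nu$.

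Suppose there are $p$ pairs, $q$ Hartree vertices, and $F$ loops. Take these as the nodes of a graph whose $4p+2q$ links are the strands. The graph is connected, so $F\le3p+q+1$, with equality only for a tree. The diagram is of order $M^{F-3p-q-1}$, so only trees survive. In a product of two observables, the same count shows that diagrams joining the two factors are $O(1/M)$. Each Taylor coefficient thus converges in probability.

In a tree, the loop of the observable is a line with successive insertions. Each insertion is either a Hartree vertex with a closed dressed line, or two $V$ vertices joined by three dressed lines. Following outgoing legs must always lead to a root. This leaves three cases:

1. The closed line at a Hartree vertex is a correlation line. This gives $\vartheta$.
2. Both $V$ vertices point outward, and the three inner lines are correlations. This gives $\Sigma$.
3. One $V$ vertex points to the other along an inner line, which is then a response. This gives $\Gamma$.

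In cases 2 and 3, two terms of Eq. (2) contribute. In case 3 the response may enter either of the two unbarred legs or, with the opposite sign, the barred leg. This accounts for the coefficients in Eq. (10).

A response line contains only the insertions $\vartheta$ and $\Gamma$. A correlation line contains in addition exactly one source, either $f^0$ or $\Sigma$. Summing the insertions gives Eq. (9) to every order in $g$.

*Continuation.* Apply Vitali's theorem along subsequences on which the coefficients converge almost surely. The observables then converge for all $g\in[-1,1]$, and the limits are holomorphic. Given the limits $K$ and $R$, Eqs. (9) are linear Volterra equations, so their solutions are holomorphic as well. Here a barred function is continued as $\overline{K(\bar g)}$. Relations (8) hold to all orders in $g$, and hence identically. The limits inherit bounds and continuity in time that are uniform in $x$.

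### B. Weak coupling

Fix $\tau_0$. Let $\Gamma^0[f](\ell)$ and $\Sigma^0[f](\ell)$ be the kernels (10), without the factor $g^2$, evaluated with

$$K_x=\int\nu f_xe^{-i\varepsilon\ell}d\varepsilon,\qquad R_x=\int\nu e^{-i\varepsilon\ell}d\varepsilon .$$

For Lipschitz $f$ these transforms are $O((1+\ell)^{-1})$, so the kernels are $O((1+\ell)^{-3})$. Fourier inversion gives, for $h=0$,

$$Q[f]=2\,\mathrm{Re}\int_0^\infty e^{i\varepsilon\ell}\big(\Sigma^0[f]-f\,\Gamma^0[f]\big)\,d\ell .\tag{12}$$

We measure the memory in Eq. (9) by

$$\Lambda(t)=g^{-2}\sup_x\int_0^t(1+\ell)\big(|\Gamma_x(t,t-\ell)|+|\Sigma_x(t,t-\ell)|\big)\,d\ell .$$

Let $\Lambda_0$ be the supremum, over $x$ and $\tau\le\tau_0$, of the corresponding integral of $\Gamma^0$ and $\Sigma^0$ over all $\ell>0$ along the solution of Eq. (3). Let $t_*\le\tau_0/g^2$ be the largest time up to which $\Lambda\le\Lambda_0+1$. The following constants do not depend on $g$ or $t_*$.

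Put $\Phi(t,s)=\varepsilon(t-s)+\int_s^t\vartheta_x$, $\tilde r=e^{i\Phi}r$, and $\tilde k=e^{i\Phi}k$. These functions obey Eq. (9) without the terms $i\varepsilon+i\vartheta$, and with the kernels multiplied by $e^{i\Phi(t,u)}$. A derivative in $\varepsilon$ brings down one factor $\ell=t-u$, which $\Lambda$ controls. Gronwall's inequality with rate $Cg^2$ therefore bounds $\tilde r$, $\tilde k$, and their $\varepsilon$ derivatives by $C$ up to $t_*$. It also bounds their time derivatives by $Cg^2$. With $f^g(t)=k(t,t)$ we obtain

$$|K|+|R|\le\frac{C}{1+\ell},\qquad |\tilde r(t,u)-1|+|\tilde k(t,u)-f^g(t)|\le Cg^2\ell .$$

Particle conservation gives $|\vartheta|\le Cg$. Hence $K$ and $R$ differ from the transforms of $\nu f^g$ and $\nu$ by at most $C\min\{g\ell,(1+\ell)^{-1}\}\le C\sqrt g$. Inserting these estimates in Eq. (9) at equal times and using Eq. (12), we find

$$\partial_tf^g=g^2\big(Q[f^g]+O(\sqrt g)+O((1+t)^{-2})\big).$$

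Since $Q$ is Lipschitz on bounded sets in the maximum norm, $|f^g(t)-f(g^2t)|\le C\sqrt g$.

Consequently $K$ and $R$ differ from the transforms built on the Boltzmann solution by at most $C\min\{\sqrt g,(1+\ell)^{-1}\}$. It follows that $\Lambda\le\Lambda_0+C\sqrt g\ln(1/g)$. For small $g$ this is less than $\Lambda_0+1$, so $t_*=\tau_0/g^2$.

Finally, $|\Sigma_x|\le Cg^2(1+\ell)^{-2}\max_y|K_y|$, where $y$ lies within the range of $w$. The Gronwall estimate for $\tilde k$ can thus be repeated with the weight $e^{|x|}$, truncated at first. It gives $f^g_x\le Ce^{-|x|}$. Together with Eq. (11) this justifies the sum over $x$ in Eq. (5) and proves (A).

## IV. Diffusive limit

In this section the constants depend on the initial data only through $f_*$.

### A. Entropy production

Let $H=\sum_x\int\nu f\ln f\,d\varepsilon$. Take $\psi=\ln(f+\eta)-\ln\eta$ in Eq. (4) and let $\eta\to0$. Monotone convergence gives $\dot H=-\sigma$, where

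$$\sigma=\frac12\int(f_1-f_2)\ln\frac{f_1}{f_2}\,\kappa\,d\mu\ \ge\ 2\int\big(\sqrt{f_1}-\sqrt{f_2}\big)^2\kappa\,d\mu .$$

Define $e_x=\|f_x-n_x\|$, $v_x=n_x^{(m+1)/2}$, and $S=\sum_xn_x^{m+1}$. The basic estimate is

$$\sum_xn_x^{m-1}e_x^2+\sum_{|x-y|=1}(v_x-v_y)^2\le C\sigma .\tag{13}$$

It holds for every bounded even distribution, including those with empty cells or narrow peaks in energy.

To derive it, let $\sigma_{xy}$ be the part of $\sigma$ with legs 1, 3, 4 in cell $x$ and leg 2 in cell $y$. The Appendix shows that $n_x^{m-1}e_x^2\le C\sigma_{xx}$. For the second sum we use the symmetric trilinear form

$$T(a,b,c)=4\pi\int a(\varepsilon_1)b(\varepsilon_2)c(\varepsilon_3)\,\delta\Big(\sum_{i=1}^4\varepsilon_i\Big)\prod_{i=1}^4\nu_i\,d\varepsilon_i .$$

It satisfies $|T(a,b,c)|\le C\|a\|\|b\|\|c\|$ and $T(1,1,1)=\gamma$.

Take neighboring cells with $n_x\ge n_y$. Consider $T(f_x-f_y,f_x,f_x)$ if $m=2$, or $T(f_x-f_y,f_x,1)$ if $m=1$. By the Cauchy-Schwarz inequality its modulus is at most $C(\sigma_{xy}n_x^{m+1})^{1/2}$. By multilinearity it equals $\gamma n_x^m(n_x-n_y)+O(n_x^m(e_x+e_y))$. Thus

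$$n_x^{m-1}(n_x-n_y)^2\le C\big[\sigma_{xy}+n_x^{m-1}(e_x^2+e_y^2)\big].$$

If $n_y\le cn_x$ with $c$ small, then $e_y\le2cn_x$ and the last term is absorbed on the left. Otherwise that term is at most $C\sigma_{yy}$. This proves Eq. (13).

Let $y\approx x$ mean that $y$ lies in a fixed cube around $x$ that covers the range of $w$. With $\bar n_x=\max_{y\approx x}n_y$, Eq. (13) implies

$$\sum_x\bar n_x^{\,m-1}\max_{y\approx x}\|f_x-f_y\|^2\le C\sigma .\tag{14}$$

Indeed, if all densities in the cube exceed $\bar n_x/2$, we use $\|f_x-f_y\|\le e_x+e_y+|n_x-n_y|$. If they do not, the gradient terms of Eq. (13) inside the cube already exceed $c\,\bar n_x^{\,m+1}$.

### B. Continuity equation

For a function $\varphi_x$ with bounded lattice gradient, Eq. (4) and the Cauchy-Schwarz inequality give

$$\Big|\frac d{d\tau}\sum_x\varphi_xn_x\Big|\le C\|\nabla\varphi\|_\infty\sqrt{S\sigma}.\tag{15}$$

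A more precise form is

$$\frac d{d\tau}\sum_x\varphi_xn_x=\gamma\sum_x\Big(\frac{n_x^3}3+\frac{hn_x^2}2\Big)(\mathcal L\varphi)_x+O\big(\|\nabla\varphi\|_\infty\sigma+\|\mathcal L\varphi\|_\infty\sqrt{S\sigma}\big),\tag{16}$$

where $(\mathcal L\varphi)_x=\sum_yW_{xy}(\varphi_y-\varphi_x)$. For smooth $\varphi(x/L)$ one has $\gamma\mathcal L\varphi=D_0L^{-2}\Delta\varphi+O(L^{-3})$.

To obtain Eq. (16), write its left side as

$$\sum_{x_1,\dots,x_4}w\,(\varphi_{x_2}-\varphi_{x_1})\big[T(f_{x_1},f_{x_3},f_{x_4})+h\,T(f_{x_1},f_{x_3},1)\big].$$

Replace $T(a,b,c)$ by the mean of $T(a,a,a)$, $T(b,b,b)$, and $T(c,c,c)$. Likewise replace $T(a,b,1)$ by the mean of $T(a,a,1)$ and $T(b,b,1)$. Because $T$ is symmetric, the errors are quadratic in the differences of $a,b,c$. By Eq. (14) they sum to $O(\|\nabla\varphi\|_\infty\sigma)$.

The terms located at $x_3$ or $x_4$ now cancel under $x_1\leftrightarrow x_2$, and those at $x_1$ produce $\mathcal L\varphi$. Finally,

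$$T(f_x,f_x,f_x)=\gamma n_x^3+O(n_x^2e_x),\qquad T(f_x,f_x,1)=\gamma n_x^2+O(n_xe_x),$$

and $\sum_xn_x^me_x\le C\sqrt{S\sigma}$ by Eq. (13).

## V. Collision-induced diffusion

In subsections A to C we set $N=1$, which amounts to rescaling $f$, $h$, and $\tau$. We write $L=\tau^\beta$, with $\tau\ge2$.

### A. Size of the cloud

We adapt Nash's comparison of entropy and first moment [16]. His inequality $\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}$ holds on $\mathbb Z^d$. Here $\|v\|_1=1$ for $m=1$, and $\|v\|_1\le S^{1/4}$ for $m=2$. With $X=\sum_x|x|n_x$, Eqs. (13) and (15) give

$$S\le C\sigma^{1-2\beta},\qquad |\dot X|\le C\sigma^{1-\beta}.\tag{17}$$

Split $H=\sum_xn_x\ln n_x+J$, where $J=\sum_x\int\nu f_x\ln(f_x/n_x)\,d\varepsilon\ge0$. Comparison with an exponential profile of width $1+X$ gives

$$H\ge-C-d\ln(1+X).\tag{18}$$

Bounded hopping rates imply $X\le C\tau$. Hence $\int_0^\tau\sigma\le C\ln\tau$, and then $X\le CL\ln\tau$ by Eq. (17) and Hölder's inequality.

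To remove the logarithm we first show that

$$J\le CL^{-1/50}\quad\text{whenever}\quad\tau\sigma\le L^{1/2}.\tag{19}$$

Cell $x$ contributes at most $e_x[1+\ln(f_*/n_x)]$ to $J$. Put $\lambda=L^{-d-1/2}$. For the cells with $n_x\ge\lambda$, Eq. (13) gives

$$\sum e_x\le C(\sigma\lambda^{-m})^{1/2}\le CL^{-1/4},$$

and the logarithm is $O(\ln\tau)$. Each remaining cell contributes at most $Cn_x^{49/50}\le C\lambda^{9/50}n_x^{4/5}$. Hölder's inequality with the weight $1+|x|/(1+X)$ gives $\sum_xn_x^{4/5}\le C(1+X)^{d/5}$. These cells therefore add at most $CL^{(d-9/2)/50}\ln\tau$, which proves Eq. (19).

By Jensen's inequality, $\sum_xn_x\ln n_x\le m^{-1}\ln S\le C+d\beta\ln\sigma$. Let $Y=H+d\beta\ln\tau$. In view of Eq. (19),

$$\tau\dot Y=d\beta-\tau\sigma\le d\beta-\min\{L^{1/2},\,c\,e^{Y/(d\beta)}\}.$$

Since $d\beta<1$, $Y$ is bounded above.

Now put $q(\tau)=(1+X)/\tau^\beta$. The bound on $Y$ and Eq. (18) yield $\int_\tau^{2\tau}\sigma\le C+d\ln q(2\tau)$. Equation (17) then gives

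$$q(2\tau)\le2^{-\beta}q(\tau)+C+C\ln_+q(2\tau),$$

so $q$ is bounded. Summing over dyadic intervals, we arrive at

$$X\le CL,\qquad\int_\tau^{2\tau}\sigma\le C,\qquad\int_0^\tau S\le CL^2,\qquad\int_0^\tau\sqrt{S\sigma}\le CL .\tag{20}$$

### B. Density profile

Let $u_L(\theta,\xi)=L^dn_{\lfloor L\xi\rfloor}(L^{1/\beta}\theta)$ and fix $0<\theta_0<\theta_1$. We have $|n_x-n_y|^{m+1}\le(v_x-v_y)^2$. Equations (13) and (20) therefore give

$$\int_{\theta_0}^{\theta_1}d\theta\int d\xi\,|u_L(\theta,\xi+z)-u_L(\theta,\xi)|^{m+1}\le C(|z|+1/L)^2 .\tag{21}$$

Thus $u_L$ is close in $L^{m+1}$ to its spatial mollifications, uniformly for large $L$. At a fixed mollification scale these functions are bounded and tight. They are also equicontinuous, in time by Eqs. (15), (17), and (20). The times $\theta<\theta_0$ contribute $O(\theta_0^{2\beta})$ to $\iint u_L^{m+1}$. Hence every sequence $L\to\infty$ has a subsequence along which $u_L\to u$ strongly in $L^{m+1}((0,\theta_1)\times\mathbb R^d)$.

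Insert a smooth compactly supported $\varphi(x/L)$ in Eq. (16) and integrate in time. The errors are $O(L^{-1}\ln L)$. For $h>0$ the cubic term disappears, because $\sum_xn_x^3\le S^{3/2}\le C\sigma^{3d\beta/2}$ has a time integral $O(L^{2-d/2}\ln L)$. For every $\theta$ we obtain

$$\lim\int\varphi\,u_L(\theta)\,d\xi=\varphi(0)+\frac{D}{m+1}\int_0^\theta\!\!\int u^{m+1}\Delta\varphi .\tag{22}$$

We now use two theorems of Dahlberg and Kenig:

- A nonnegative distributional solution of $\partial_\theta u=\Delta u^{m+1}$, $m>0$, that lies locally in $L^{m+1}$ is continuous [17].
- A continuous nonnegative solution on $(0,\theta_1)\times\mathbb R^d$ is determined by its initial trace [18].

The trace in Eq. (22) is a unit point mass, so $u=B$. The whole family $u_L$ therefore converges, and $u_L(1)\to B(1)$ weakly.

### C. Mean squared radius

We first bound the tails by Davies's method [19]. Let $\psi=\eta|x|$ with $\eta\le1$, and let $Z=\sum_xe^{2\psi}\int\nu f^2d\varepsilon$. Completing the square in Eq. (4) gives

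$$\dot Z\le\int f_1f_2\,(e^{\psi_1}-e^{\psi_2})^2\kappa\,d\mu\le C\eta^2\big(\max_xn_x^m\big)Z .$$

Put $A=1+\int_0^\tau\max_xn_x^m$ and choose $\eta=A^{-1/2}$. Then $n_x(\tau)\le Ce^{-|x|/\sqrt A}$.

For $d\le2$ we use $\max n^{m+1}\le S$, which gives $A\le CL^{2+dm/(m+1)}$. For $d=3$ Sobolev's inequality gives $\max n^{m+1}\le C\sigma$, so $A\le C\tau^{1/(m+1)}\ln\tau$. In all cases $A\le CL^{10/3}$. Distances beyond $\ell=L^{11/6}$ thus contribute $o(1)$ to $\langle r^2\rangle$.

Now use in Eq. (16) a function equal to $x^2$ for $|x|\le\ell$ and constant for $|x|\ge2\ell$, with gradient $O(\ell)$ and bounded second derivatives. The integrated errors are $O(\ell\ln L)=o(L^2)$. Strong convergence in $L^{m+1}$ yields

$$\frac{\langle r^2\rangle}{L^2}\to\frac{2dD}{m+1}\int_0^1\!\!\int B^{m+1}=\int\xi^2B(1,\xi)\,d\xi .$$

This is the second relation in Eq. (6).

For the first relation, consider the rescaled entropy $H_L(\theta)=\int u_L\ln u_L+J$, which decreases with $\theta$. Along a subsequence, for almost every $\theta$, we have $u_L(\theta)\to B(\theta)$ in $L^{m+1}$. By Eqs. (19) and (20) we may also assume $J\to0$. Apply Fatou's lemma to the negative part of $u_L\ln u_L$, use $H_L(1)\le H_L(\theta)$, and let $\theta\uparrow1$. This gives

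$$\limsup H_L(1)\le\int B(1)\ln B(1).$$

Set $B_\eta=(1-\eta)B(1)+\eta c\,e^{-|\xi|}$, with $c$ fixed by normalization. The entropy of the rescaled distribution relative to $B_\eta$ is $H_L(1)-\int u_L(1)\ln B_\eta$. By weak convergence and the bound on $\langle r^2\rangle$, its upper limit is at most $-\ln(1-\eta)$. Pinsker's inequality bounds the squared $L^1$ distance by twice the relative entropy. Letting $\eta\to0$ completes the proof of (B).

### D. Wide clouds

For the initial data in (C), we have $S\le CL^d$ and $H(0)\le CL^d$. Let $E=\int_0^{L^2\theta_1}\sigma$. Equation (15) gives $X\le CL^{d+1}+C(L^{d+2}E)^{1/2}$. Also $H\ge-X/L-CL^d$. Hence $E\le CL^d+C(L^dE)^{1/2}$, that is, $E\le CL^d$.

The functions $n_{\lfloor L\xi\rfloor}(L^2\theta)$ therefore satisfy Eq. (21), now with $\theta_0=0$. They are bounded and tight, and their mollifications are equicontinuous by Eq. (15). They are thus precompact in $L^1$.

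After division by $L^d$, the integrated errors in Eq. (16) are $O(1/L)$. Every limit solves Eq. (7) in the sense of distributions. Bounded integrable solutions of $\partial_\theta n=\Delta P(n)$, with $P$ continuous and nondecreasing, are determined by their initial data [20]. This proves (C).

## VI. Conclusion

We have derived the expansion law estimated in Ref. [1] from a Hamiltonian with static disorder. The derivation uses no external noise, closure hypothesis, or assumption of local equilibrium. It fixes the prefactor and the profile. For the bosonic collision integral, Eq. (7) continues the description through occupation numbers of order one. The exponent then increases to $2/(d+2)$, as a collision rate linear in the density would suggest, and we have shown that this law is the final one for every finite symmetric cloud.

The results have the following limits.

- The overlap integrals are Gaussian, and the distribution is even in energy. Without evenness, the energy density becomes a second diffusing field [5].
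- The limit $M\to\infty$ is taken first. We do not derive the Boltzmann equation for collision rates below the one-particle level spacing, which is the regime discussed in Ref. [1]. There, and for the quantum gas, (B) and (C) apply to the extent that Eq. (3) does.
- We make no claim about $t\to\infty$ at fixed $M$, where Ref. [10] suggests that any power law eventually fails.

## Appendix: Equilibration within a cell

We prove $n_x^{m-1}e_x^2\le C\sigma_{xx}$. Since $\nu$ is bounded above and below on $I$, we may work with Lebesgue measure. Let $p=f_x/\int_If_x$, an even probability density, and define

$$\Delta(\omega)^2=\int_{\varepsilon,\,\varepsilon+\omega\in I}\big(\sqrt{p(\varepsilon+\omega)}-\sqrt{p(\varepsilon)}\big)^2d\varepsilon .$$

This function is even and continuous. We have $\sigma_{xx}\ge cn_x^{m+1}\mathcal E$, where $\mathcal E=\int(p*p)\Delta^2$ for $m=2$ and $\mathcal E=\int(p*1_I)\Delta^2$ for $m=1$. The Cauchy-Schwarz inequality gives $e_x^2\le Cn_x^2\int_{-2}^2\Delta^2$. It remains to show that

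$$\int_{-2}^2\Delta^2\,d\omega\le C\mathcal E .\tag{A1}$$

Let $|\omega|,|\omega'|\le1$. If $\varepsilon$ and $\varepsilon+\omega+\omega'$ lie in $I$, then so does at least one of $\varepsilon+\omega$ and $\varepsilon+\omega'$. Therefore

$$\Delta(\omega+\omega')\le\sqrt2\,[\Delta(\omega)+\Delta(\omega')].\tag{A2}$$

For $m=1$ we have $p*1_I\ge1/2$ on $I$, and Eq. (A1) follows at once.

For $m=2$ the kernel $p*p$ may be arbitrarily concentrated. Let $E_\lambda=\{\omega\in[0,1]:\Delta(\omega)\le\lambda\}$. Let $s>0$ be the least length of a set that carries $p$-mass $1/8$. We need three bounds.

*Lower bound.* Take $\lambda^2=8\mathcal E$. The density $p*p$ gives mass at least $1/2$ to $I$, and at most $1/8$ to the set where $\Delta>\lambda$. By symmetry it gives at least $3/16$ to $E_\lambda$. Some translate of $E_\lambda$ then has $p$-mass at least $3/16$, so $|E_\lambda|\ge s$.

*Upper bound.* By evenness there is a set $G\subset[-1,0]$ with $|G|\le s$ and $p$-mass at least $1/16$. For $\omega\in E_{1/8}$ the triangle inequality gives $\int_{G+\omega}p\ge(1/4-1/8)^2$. Integrating over $\omega$, we find $|E_{1/8}|\le64s$.

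*Growth.* For any $\lambda$,

$$|E_{27\lambda}|\ge\min\{2|E_\lambda|,1\}.\tag{A3}$$

To see this, let $\omega_*=\max E_\lambda$, which we may assume positive. By Eq. (A2), the sum of two elements of $E_\lambda$, reduced modulo $\omega_*$, lies in $E_{9\lambda}$. The Raikov-Kneser theorem [21] states that a compact subset $G$ of a circle of length $\omega_*$ satisfies $|G+G|\ge\min\{2|G|,\omega_*\}$. So either $|E_{9\lambda}|\ge2|E_\lambda|$, or $E_{9\lambda}$ contains $[0,\omega_*]$. In the second case $E_{27\lambda}$ contains $[0,\min\{2\omega_*,1\}]$. This proves Eq. (A3).

Return to $\lambda^2=8\mathcal E$. If $27^7\lambda>1/8$, then $\mathcal E\ge c$ and Eq. (A1) is trivial, since $\Delta\le2$. Otherwise, seven applications of Eq. (A3) give

$$\min\{128s,1\}\le|E_{27^7\lambda}|\le64s .$$

The minimum must equal 1, so $\Delta\le27^7\lambda$ on $I$. Equation (A2) extends this bound, up to a constant, to $[-2,2]$, which proves Eq. (A1).
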